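\documentclass[twocolumn,aps,pre]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}

\begin{document}

\title{Rigorous bounds on the critical dynamics of the disordered contact process in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive rigorous constraints on the absorbing-state transition of the three-dimensional contact process with vacancies and random healing rates. We show that compact rare regions of lifetime $t$ occur with probability $t^{-\theta+o(1)}$, with a well-defined exponent $\theta$. If $\theta<1$, then either the survival probability exceeds an inverse power of $\ln t$ at arbitrarily large times, or the radius and the mass of the active cluster grow no faster than $t^{\theta+o(1)}$. Bounded disorder can make $\theta$ arbitrarily small at criticality. Hence none of the spreading exponents $\delta$, $\Theta$, $1/z$ can have a nonzero universal value. For every dilution below the percolation threshold, we also bound the tunneling exponent, $\psi\le1$. These results fall short of a proof that $z=\infty$ for a fixed bounded disorder distribution.
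\end{abstract}

\maketitle

\section{Introduction}

Transitions from an active phase into an absorbing state are among the simplest critical phenomena far from equilibrium. In clean systems they usually belong to the directed percolation class \cite{Hinrichsen}. According to the Harris criterion \cite{Harris}, quenched spatial disorder destabilizes this class below four dimensions.

The strong-disorder renormalization group predicts that an infinite-randomness critical point takes its place \cite{HIV}. In three dimensions the evidence is numerical. Vojta \cite{Vojta} simulated the site-diluted contact process and found activated scaling with tunneling exponent $\psi=0.38(3)$, with no sign that the exponents depend on the dilution. A numerical renormalization of the random transverse-field Ising model gives $\psi=0.46(2)$ \cite{KI}. Recent simulations find activated scaling at the multicritical point as well, and list the weak-disorder regime of the generic transition as open \cite{LBK}. The rare-region theory goes back to Noest \cite{Noest}. Vojta and Hoyos \cite{VH} compared its Griffiths exponent $z'$ with the critical dynamical exponent $z$ by scaling arguments. The rigorous work known to us concerns one dimension, or parameters away from the generic critical point \cite{BDS,Klein,GM}.

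Here, we prove inequalities that hold at the three-dimensional critical point itself, without any scaling hypothesis. The main one shows that rare regions limit the speed of spreading unless the survival probability decays logarithmically. It implies that universality of the spreading exponents, which Ref.~\cite{Vojta} tests separately, already forces $z=\infty$. We do not prove universality or activated scaling, and we do not sharpen the numerical exponents.

Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:results} states the results. The proofs occupy Sec.~\ref{sec:proofs}. Section~\ref{sec:summary} discusses what remains open.

\section{Definition of the contact process}
\label{sec:model}

Each site of $\mathbb Z^3$ is vacant with probability $p<1$. An occupied site $x$ has a healing rate $\mu_x\in(0,1]$. These variables are independent and identically distributed, and together they form the environment $\omega$. An infected site infects each occupied neighbor at rate $\lambda/6$. The model of Ref.~\cite{Vojta} is the case $\mu_x\equiv1$.

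We write $P_\omega$ for probabilities in a fixed environment and $\PP$, $\EE$ for disorder averages. For a single seed at the origin, $P_s(t)$, $N_s(t)$ and $R(t)$ denote the averaged survival probability, the mean number of infected sites, and their root-mean-square distance from the origin. The critical rate is $\lambda_c=\inf\{\lambda:P_s(\infty)>0\}$. The cube $x+[-L,L]^3$ is called $\Lambda_L(x)$, with $\Lambda_L=\Lambda_L(0)$.

We use the graphical representation \cite{Liggett}, in which infection paths follow Poisson arrows and avoid Poisson healing marks. Its law is invariant under time reversal. Increasing events are positively correlated (the Harris inequality), both under $P_\omega$ and under $\PP$. For $\PP$, an event is increasing if it is favored by occupying sites and by lowering healing rates.

For a finite set $U$ of occupied sites, let $T(U)$ be the mean extinction time of the process confined to $U$ and started fully infected. Restarting from full infection after each interval of length $s$ shows that
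\begin{equation}
P_\omega(U\text{ dies out by time }s)\le s/T(U). \label{eq:death}
\end{equation}

Now let $U$ be connected, with $N$ sites and diameter at most $D\ge1$, measured along paths in $U$. Put $\kappa=e^{-2}(1-e^{-\lambda/6})$. Any site of $U$ infects any other site at time $D$, inside $U$, with probability at least $\kappa^D$. For $s\le T(U)/2$, Eq.~(\ref{eq:death}) shows that some single site survives for a time $s$ with probability at least $1/(2N)$. Thus \emph{every} site survives inside $U$ for a time $s$ with probability at least
\begin{equation}
u=\kappa^D/(2N). \label{eq:u}
\end{equation}

\section{Scaling scenarios and results}
\label{sec:results}

A conventional critical point has
\begin{equation}
P_s\sim t^{-\delta},\qquad N_s\sim t^{\Theta},\qquad R\sim t^{1/z} \label{eq:conv}
\end{equation}
with $\delta>0$. At an infinite-randomness critical point, these observables vary as powers of $\ln t$. The logarithm of the lifetime of a sample of size $L$ then scales as $L^\psi$.

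\subsection{Rare regions}

An \emph{$(E,\ell)$-droplet at $x$} is a set $U\ni x$ of occupied sites with $T(U)\ge e^E$, all of which are joined to $x$ by paths in $U$ of at most $\ell$ steps. The existence of such a droplet is an increasing event. Let $f(E,\ell)$ be its probability, and define
\begin{equation}
\theta(\lambda)=\lim_{\eta\to0}\liminf_{E\to\infty}\frac{-\ln f(E,\eta E)}{E}. \label{eq:theta}
\end{equation}
This exponent is nonincreasing in $\lambda$. It optimizes over all compact rare regions, including those that contain vacancies. The associated Griffiths dynamical exponent is $z'=3/\theta$.

\begin{theorem}\label{th:droplet}
For every $\lambda>0$,
\begin{equation}
\lim_{E\to\infty}\frac{-\ln f(E,E^{3/4})}{E}=\theta. \label{eq:limit}
\end{equation}
There is a constant $C=C(p,\lambda)$ such that, for all integers $\ell\ge1$ and all $E\ge1$ with $E>2C(\ell+\ln E)$,
\begin{equation}
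\theta\le\frac{-\ln f(E,\ell)+C\ell}{E-C(\ell+\ln E)}. \label{eq:finite}
\end{equation}
\end{theorem}

A droplet with $E=\ln 2t$ and $\ell=E^{3/4}$ has $u=t^{-o(1)}$. Equation~(\ref{eq:limit}) therefore gives Noest's bound \cite{Noest} with the optimized exponent,
\begin{equation}
N_s(t)\ge P_s(t)\ge t^{-\theta-o(1)}. \label{eq:noest}
\end{equation}

\subsection{Speed of spreading}

Let $g_t(x,y)$ be the $P_\omega$-probability that an infection path leads from $x$ to $y$, starting and ending at any times in $[0,t]$. Then
\begin{equation}
v_t(x)=\sum_y g_t(x,y)
\end{equation}
is the mean number of sites reached by time $t$ from a permanent source at $x$. Our main result is the following.

\begin{theorem}\label{th:main}
Let $\theta<1$ and $0<\varepsilon\le1$. For all large $t$,
\begin{equation}
\PP\big(v_t(0)\ge t^{\theta+\varepsilon}\big)\le t^{10}\,P_s\big(\exp t^{\varepsilon/7}\big). \label{eq:main}
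\end{equation}
\end{theorem}

\begin{corollary}\label{co:alt}
If $\theta(\lambda)<1$, at least one of the following holds.

(A) For some $A<\infty$, $P_s(t)\ge(\ln t)^{-A}$ at arbitrarily large times $t$.

(B) $N_s(t)\le t^{\theta+o(1)}$ and $R(t)\le t^{\theta+o(1)}$.

In particular, conventional scaling (\ref{eq:conv}) requires
\begin{equation}
\delta\le\theta,\qquad|\Theta|\le\theta,\qquad 1/z\le\theta. \label{eq:exponents}
\end{equation}
\end{corollary}

Alternative (A) includes the possibility $P_s(\infty)>0$. The last inequality in (\ref{eq:exponents}) reads $z\ge z'/3$. It is a rigorous counterpart, weaker by a factor of three, of the heuristic consistency condition $z\ge z'$ \cite{VH}.

\begin{corollary}\label{co:strong}
Let $p$ be below the percolation threshold $p_c$. For every $\varepsilon>0$ there is a two-valued distribution of positive healing rates with $0<\lambda_c<\infty$ and $\theta(\lambda_c)<\varepsilon$. If its critical point is conventional, then $\delta$, $|\Theta|$ and $1/z$ are all smaller than $\varepsilon$.
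\end{corollary}

\subsection{Tunneling exponent}

Let $\mathcal C_L(x)$ be the set of occupied sites in $\Lambda_L(x)$ that are connected by an occupied path to a site at distance $L$ from themselves, in the maximum norm. For $p<p_c$, this set coincides with the part of the infinite cluster in $\Lambda_L(x)$ with probability tending to one.

\begin{theorem}\label{th:psi}
Let $p<p_c$ and $\lambda=\lambda_c>0$. There are constants $C,c>0$ such that, for all large $L$,
\begin{equation}
\PP\big(\ln T(\mathcal C_L(0))\le CL\big)\ge c.
\end{equation}
\end{theorem}

If $L^{-\psi}\ln T(\mathcal C_L(0))$ converges in law to a positive variable, it follows that $\psi\le1$. This applies to the model of Ref.~\cite{Vojta} at every dilution $0<p<p_c$. It separates the generic transition from the percolation transition, for which $\psi\approx2.52$ is predicted \cite{VL}.

\section{Derivation of the bounds}
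\label{sec:proofs}

\subsection{Loss of memory in a finite region}

Call a time interval \emph{mixing for $U$} if it has the following property. Every site from which a path inside $U$ spans the interval infects, at its end, all sites that a fully infected $U$ would infect. An interval that contains a mixing subinterval is itself mixing.

Schapira and Valesin \cite{SV} proved the analogs of the next two lemmas for infection rates above the critical rate of the one-dimensional chain. We need them at every $\lambda$. We use a covariance bound in the spirit of Aizenman, Kesten and Newman \cite{AKN}.

\begin{lemma}\label{le:mix}
Let $U$ be connected, with $N$ sites and diameter at most the integer $D\ge1$. Put $m=\lceil N^8\kappa^{-D}\rceil$ and $w=mD$. An interval of length $s$ fails to be mixing for $U$ with probability at most $2^{-\lfloor s/w\rfloor}$.
\end{lemma}

\begin{proof}
Disjoint intervals are independent, so it suffices to treat $s=w$. All paths in this proof are confined to $U$. Fix $x,y\in U$, and let $A$ be the event $(x,0)\to(y,w)$. Let $B$ be the event that $A$ fails although $(x,0)$ survives until time $w$ and $(y,w)$ is reached from time $0$.

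For $a,b\in U$ and $1\le j\le m$, let $F_j$ be the event $(a,(j-1)D)\to(b,jD)$. The $F_j$ are independent and increasing, with a common probability $q\ge\kappa^D$. Let $O_j$ be the event that $(x,0)\to(a,(j-1)D)$ and $(b,jD)\to(y,w)$.

Condition on everything outside the $j$th time slab. On $O_j$, the event $F_j$ implies $A$. Off $O_j$, conditioning on $F_j$ cannot lower the probability of $A$, by the Harris inequality. Hence
\begin{equation}
P_\omega(O_j\setminus A)\le P_\omega(A|F_j)-P_\omega(A)=\frac{\mathrm{Cov}(1_A,1_{F_j})}{q}.
\end{equation}
Summing over $j$ and using the Cauchy--Schwarz inequality gives $\sum_jP_\omega(O_j\setminus A)\le\frac12\sqrt{m/q}$.

On $B$, for each $j$ the event $O_j\setminus A$ occurs for some pair $a,b$. Thus $mP_\omega(B)\le\frac12N^2\sqrt{m\kappa^{-D}}$. The sum of $P_\omega(B)$ over $x,y$ is at most $\frac12N^4(m\kappa^D)^{-1/2}\le\frac12$.
\end{proof}

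Since $N\le(2D+1)^3$, we have $\ln w\le CD$.

\begin{lemma}\label{le:prod}
Let $U$ be as in Lemma~\ref{le:mix}. Suppose it contains disjoint sets $U_1,\dots,U_n$ with $T(U_i)\ge\tau\ge2$. Put $s=w\lceil n\log_2\tau\rceil$. If $2s\le\tau$, then $T(U)\ge(\tau/2s)^n/16$.
\end{lemma}

\begin{proof}
Suppose that the process in $U$ is alive at time $js$ and that $[(j-1)s,js]$ is mixing. From time $js$ on, it then coincides with the process restarted from full infection at time $(j-1)s$. If it dies by time $(j+1)s$, each $U_i$ therefore dies out within a time $2s$. These events are independent.

By Eq.~(\ref{eq:death}) and Lemma~\ref{le:mix}, extinction occurs in any given interval $[js,(j+1)s]$ with probability at most $\chi=2(2s/\tau)^n$. The process thus survives $\lfloor1/(2\chi)\rfloor$ intervals with probability at least $1/2$. This gives the claim if $\chi\le1/2$. Otherwise the claim follows from $T(U)\ge\tau$.
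\end{proof}

\subsection{Existence of the droplet exponent}

\begin{proof}[Proof of Theorem~\ref{th:droplet}]
Place $n$ droplets of type $(E,\ell)$ in disjoint cubes of side $2\ell+1$, and join their centers to the origin by occupied paths. By the Harris inequality and Lemma~\ref{le:prod},
\begin{align}
f(E',\ell')&\ge\big[f(E,\ell)\,e^{-C_n\ell}\big]^n,\label{eq:merge}\\
E'&=n\,[E-C_n(\ell+\ln E)],\nonumber
\end{align}
whenever $E'>0$. A row of cubes gives $\ell'=3n\ell$. For $n=27$, a $3\times3\times3$ array gives $\ell'=10\ell$.

Iterate the array construction, starting from $(E_0,\ell_0)$. After $j$ steps we have $\ell_j=10^j\ell_0$ and $E_j\le27^jE_0$. Since $\sum_j(10/27)^j$ converges, there is a constant $C$ with
\begin{align}
27^{-j}E_j&\ge E_0-C(\ell_0+\ln E_0),\\
-27^{-j}\ln f(E_j,\ell_j)&\le-\ln f(E_0,\ell_0)+C\ell_0.
\end{align}
The condition $E_0>2C(\ell_0+\ln E_0)$ keeps all $E_j$ positive. Thus $-\ln f(E_j,\ell_j)\le rE_j$, where $r$ is the right side of (\ref{eq:finite}) at $(E_0,\ell_0)$. Moreover $\ell_j=O(E_j^{0.7})$.

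Now fix an integer $n_0$. For large $E$, choose $j$ with $n_0\le E/E_j\le27n_0$. Apply (\ref{eq:merge}) once more, to a row of $n=\lceil E/E_j\rceil+1$ droplets. For large $E$ the result is an $(E,E^{3/4})$-droplet, and its probability is at least $\exp[-(1+2/n_0)rE-o(E)]$. Letting $n_0\to\infty$, we find
\begin{equation}
\limsup_{E\to\infty}\frac{-\ln f(E,E^{3/4})}{E}\le r.
\end{equation}

The corresponding lower limit is at least $\theta$, because $E^{3/4}\le\eta E$ for large $E$. This proves (\ref{eq:finite}). If $\theta<\infty$, the definition (\ref{eq:theta}) provides starting values with $r$ arbitrarily close to $\theta$. This proves (\ref{eq:limit}), which is immediate if $\theta=\infty$.
\end{proof}

\subsection{Fast spreading implies long survival}

We now prove Theorem~\ref{th:main}. An infection that reaches many sites must also reach many droplets, and these droplets keep reinfecting one another. Put $\eta=\varepsilon/6$ and $k=\lceil t^\eta\rceil$.

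\emph{Step 1: finding the droplets.} The expected number of chains of $j$ successive arrows that leave a given site within time $t$ is at most $(\lambda t)^j/j!$. Hence, for a suitable $C_1$, the sites outside $\Lambda=\Lambda_{C_1t}$ contribute at most $1$ to $v_t(0)$. Sites of $\Lambda$ with $g_t(0,y)<t^{-4}$ contribute $O(1/t)$.

Sort the remaining sites by the dyadic size of $g_t(0,y)$. If $v_t(0)\ge t^{\theta+\varepsilon}$, then for one of $O(\ln t)$ values $\gamma\in[t^{-4}/2,1]$ the set
\begin{equation}
S=\{y\in\Lambda:g_t(0,y)\ge\gamma\}
\end{equation}
has at least $n=t^{\theta+\varepsilon}/(C\gamma\ln t)$ elements. Fix $\gamma$, and call this increasing event $\mathcal A$.

In what follows, a droplet is an $(E,E^{3/4})$-droplet with
\begin{equation}
e^E=\tau=t^{1+3\eta}/\gamma.
\end{equation}
Since $E=O(\ln t)$, we can use the same values of $N$, $D$, $w$ and $1/u$ for all droplets, and each of them is $t^{o(1)}$. By Theorem~\ref{th:droplet} and $\theta<1$, the droplet probability satisfies $f\ge\gamma\,t^{-\theta-3\eta-o(1)}$. Consequently $f\ge t^{-6}$ and $fn\ge2t^{2\eta}$ for large $t$.

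Let $X$ count the sites $y\in S$ at which there is a droplet. Let $Y$ be the indicator that $\mathcal A$ occurs and that there is a droplet at the origin. The events $\{y\in S\}$ are increasing, so the Harris inequality gives
\begin{equation}
\EE[XY]\ge f\,\EE[\,|S|\,Y]\ge fn\,\EE Y,\qquad\EE Y\ge f\,\PP(\mathcal A).
\end{equation}
Since $X\le|\Lambda|$, it follows that
\begin{equation}
\PP\big(Y=1,\,X\ge t^{2\eta}\big)\ge\frac{fn\,\EE Y}{2|\Lambda|}\ge t^{-9}\,\PP(\mathcal A). \label{eq:count}
\end{equation}

Droplets have diameter $t^{o(1)}$. On the event in (\ref{eq:count}) we can therefore select disjoint droplets $U_0,U_1,\dots,U_k$, with $U_0$ at the origin and $U_i$ at a site $y_i\in S$. We call $U_0$ central and the others outer. Fix such an environment.

\emph{Step 2: reinfection.} A permanent source at the origin reaches $y_i$ by time $t$ with probability at least $\gamma$. By the strong Markov property and (\ref{eq:u}), it infects a site of $U_i$ at time $t$ with probability at least $\gamma u$.

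By time reversal, a fully infected $U_i$ reaches the origin by time $t$ with probability at least $\gamma u$. It therefore infects a site of $U_0$ at time $t$ with probability at least $\gamma u^2$. Reversing time again gives the same bound from $U_0$ to $U_i$.

In either direction, some single site of the source droplet succeeds with probability at least $\gamma u^2/N$. That site can be infected from any other site of the droplet at time $D$, with probability at least $\kappa^D$.

Start the process from the origin. Say that $U_i$ is \emph{lit at step $j$} if an infection path from the seed stays in $U_i$ throughout $[(j-1)t,jt]$. Consider an ordered pair of droplets, one central and one outer. Suppose that the first is lit at step $j$. The preceding estimates and one more use of (\ref{eq:u}) show that, given the past, the second is lit at step $j+3$ with probability at least
\begin{equation}
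q=\gamma u^4. \label{eq:q}
\end{equation}

\emph{Step 3: persistence.} Say that $U_i$ \emph{fails at step $j$} in either of two cases:
\begin{itemize}
\item the interval $[(j-1)t,jt]$ is not mixing for $U_i$;
\item the process confined to $U_i$ and started fully infected at time $(j-1)t$ dies by time $(j+1)t$.
\end{itemize}
A droplet that is lit and does not fail at step $j$ is lit at step $j+1$. By (\ref{eq:death}) and Lemma~\ref{le:mix}, a failure has probability at most $3t/\tau$. Failures of different droplets are independent. So are the failures of one droplet at steps of equal parity.

Divide the steps into blocks of length $m=3\lceil k/q\rceil$, with consecutive blocks sharing an endpoint. Group the blocks into rounds of $2(k+1)$ blocks. The expected number of failures of a given droplet in a round is at most
\begin{equation}
\phi=\frac{Ck^2t}{q\tau}=t^{-\eta+o(1)}.
\end{equation}

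Call a round \emph{bad} if one of the following occurs in it.

(i) More than $k/4$ outer droplets fail. This has probability at most $2^k\phi^{k/4}$.

(ii) The central droplet fails more than $k$ times. This has probability at most $2\phi^{k/2}$, because at least $k/2$ of the failures have equal parity.

(iii) In some block, the first droplet of a pair as in Step 2 is lit at every step and the second at none. By (\ref{eq:q}), this has probability at most $4k(k+1)(1-q)^{m/3}\le4k(k+1)e^{-k}$.

For large $t$, a round is thus bad with probability at most $e^{-k/2}$.

\emph{Step 4: survival.} Suppose that at least $k/2$ outer droplets are lit at the start of a round that is not bad. By (i), one of them stays lit throughout the round. By (ii), there are two consecutive blocks in which $U_0$ does not fail. By (iii), $U_0$ becomes lit in the first of these blocks, and it stays lit through the second. By (iii) again, every outer droplet becomes lit in the second block. By (i), at least $3k/4$ of them are still lit when the round ends.

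To start this induction, note that $U_0$ is lit at step 1 with probability at least $u$. It fails in the first round with probability at most $\phi$. If it is lit and does not fail, and the first round is not bad, then at least $3k/4$ outer droplets are lit at the end of that round.

The process therefore survives $\lceil e^{k/4}\rceil$ rounds with probability at least
\begin{equation}
u-\phi-\lceil e^{k/4}\rceil e^{-k/2}\ge u/2.
\end{equation}
Together with (\ref{eq:count}), this gives
\begin{equation}
P_s\big(\exp t^{\varepsilon/7}\big)\ge\tfrac12u\,t^{-9}\,\PP(\mathcal A).
\end{equation}
Summing over the $O(\ln t)$ values of $\gamma$ proves (\ref{eq:main}). \qed

\subsection{Consequences for the spreading exponents}

\begin{proof}[Proof of Corollary~\ref{co:alt}]
Suppose that (A) fails. Fix $\varepsilon>0$ with $\theta+2\varepsilon<1$, and put $v=t^{\theta+\varepsilon}$. By Theorem~\ref{th:main}, $\PP(v_t(0)\ge v)$ decays faster than any power of $t$. Since $v_t(0)=O(t^3)$ uniformly in $\omega$, we obtain $N_s(t)\le\EE v_t(0)\le2v$.

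Outside a set of environments of superpolynomially small probability, $v_t(x)\le v$ for all $x\in\Lambda_{2t}$. Each such $x$ then has a radius $r\le3v$ with
\begin{equation}
\sum_{|y-x|_\infty=r}g_t(x,y)\le\tfrac12.
\end{equation}

Let $G(x,\rho)$ be the probability that a path starting from $x$ at any time travels a distance $\rho$ within $[0,t]$. Split the path where it first reaches distance $r$. The van den Berg--Kesten inequality for the graphical representation \cite{BG} bounds the probability of disjoint paths by the product of their probabilities. Hence
\begin{equation}
G(x,\rho)\le\sum_{|y-x|_\infty=r}g_t(x,y)\,G(y,\rho-r).
\end{equation}
Iteration gives $G(0,\rho)\le2^{-\lfloor\rho/3v\rfloor}$ for $\rho\le t$.

Take $\rho=vt^\varepsilon$, and control distances beyond $C_1t$ by the arrow count of Step 1. Sites beyond distance $\rho$ then make a superpolynomially small contribution to the unnormalized second moment. The normalization $N_s$ obeys (\ref{eq:noest}), so $R(t)\le2\rho$ for large $t$. This proves (B).

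Conventional scaling excludes (A). The inequalities (\ref{eq:exponents}) then follow from (B) and (\ref{eq:noest}).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:strong}]
Klein \cite{Klein} proved the following for a sufficiently large exponent $b$ that depends only on the dimension. Suppose that $\EE\ln^b(1+1/\mu)$ and the infection rates are bounded. Then the process dies out if $\EE\ln^b(1+\lambda/\mu)$ is smaller than a constant that depends only on these bounds. Vacancies only favor extinction.

Let $\mu=e^{-W}$ with probability $W^{-2b}$, and $\mu=1$ otherwise. Klein's theorem gives $\lambda_c\ge\lambda_0>0$ for all large $W$, with $\lambda_0$ independent of $W$. Also $\lambda_c<\infty$, because the infinite cluster contains an infinite path and $\mu\le1$.

A single site with $\mu=e^{-W}$ is a $(W,1)$-droplet. Equation~(\ref{eq:finite}) yields
\begin{equation}
\theta(\lambda_c)\le\theta(\lambda_0)\le C\,\frac{\ln W}{W}.
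\end{equation}
Corollary~\ref{co:alt} completes the proof.
\end{proof}

\subsection{Upper bound on critical lifetimes}

\begin{proof}[Proof of Theorem~\ref{th:psi}]
We use two standard facts.

The first concerns supercritical percolation \cite{AP,Grimmett}. There is a constant $K$ for which the following event has probability tending to one: any two sites of $\Lambda_{3L+1}$ whose clusters reach distance $L$ from them are joined by an occupied path of at most $KL$ steps.

The second is the domination theorem of Ref.~\cite{LSS}. Suppose that each of a family of events is independent of all but a bounded number of the others, and that all have probability close enough to one. Then the family dominates independent events of probability close to one.

Tile the lattice with cubes $\Lambda_L(x)$. Call a cube \emph{good} if $T(\mathcal C_L(x))>e^{CL}$ and the percolation event above holds around $x$. Goodness depends only on the environment within a distance $O(KL)$. Suppose that
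\begin{equation}
\PP\big(T(\mathcal C_L(0))>e^{CL}\big)>1-c \label{eq:suppose}
\end{equation}
for a small constant $c=c(K)$ and a large $L$. The good cubes then percolate.

For each good cube, choose a connected set $V_x$ of diameter at most $2KL$ that contains $\mathcal C_L$ of this cube and of its six neighbors. Lemma~\ref{le:mix} applies to $V_x$ with $w\le e^{C_2L}$, uniformly for $\lambda_c/2\le\lambda\le\lambda_c$. Put $h=\lceil Le^{C_2L}\rceil$ and $C=C_2+1$.

Let $O(x,j)$ be the event that both of the following hold:
\begin{itemize}
\item the interval $[(j-1)h,jh]$ is mixing for $V_x$;
\item for each good cube $x'$ equal or adjacent to $x$, the process in $\mathcal C_L(x')$ started fully infected at time $(j-1)h$ survives until time $(j+1)h$.
\end{itemize}
This event fails with probability at most $2^{-L}+14he^{-CL}$, which tends to zero. It is independent of all but a bounded number of the other such events.

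Suppose that an infection path stays in $\mathcal C_L(x)$ during $[(j-1)h,jh]$ and that $O(x,j)$ occurs. Then, for each of these cubes $x'$, an infection path stays in $\mathcal C_L(x')$ during $[jh,(j+1)h]$. Along an infinite path of good cubes, the process therefore dominates supercritical oriented percolation. Hence $P_s(\infty)>0$.

The lifetime of a finite set is continuous in $\lambda$. If (\ref{eq:suppose}) held at $\lambda_c$, it would also hold at a slightly smaller rate. The process would then survive below $\lambda_c$, which is impossible.
\end{proof}

\section{Summary and conclusions}
\label{sec:summary}

We have shown that compact rare regions define an exponent $\theta$ at every infection rate, including the critical one. When $\theta<1$, it controls all three spreading observables, unless the survival probability is logarithmically large along a sequence of times. Since bounded disorder can make $\theta(\lambda_c)$ as small as we like, the only disorder-independent values available to the power-law exponents are $\delta=\Theta=1/z=0$. We have also bounded critical lifetimes by $e^{CL}$ with probability bounded away from zero, for every dilution below $p_c$.

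Two gaps separate these theorems from the numerical picture of Ref.~\cite{Vojta}. First, they leave room for a line of conventional critical points whose dynamical exponent is finite but diverges with the disorder strength. Second, we have verified $\theta(\lambda_c)<1$ only for sufficiently strong disorder in the healing rates. For pure site dilution, Theorems~\ref{th:droplet} and \ref{th:psi} hold unconditionally, but Corollary~\ref{co:alt} requires $\theta<1$ as an input. By Eq.~(\ref{eq:finite}), this can be certified from a single finite droplet at any one infection rate below $\lambda_c$.

\end{document}
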